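\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Rearrangement Lemma by finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87, 58B34; Secondary 47A60}
\keywords{Rearrangement Lemma, modular operator, functional calculus,
projective tensor product, partition of unity}

\begin{abstract}
We give a short proof of Lesch's general form of the
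Connes--Tretkoff--Moscovici Rearrangement Lemma. A function of the modular
operators is approximated by finite sums built from its values. For these
sums the Lemma is a scalar change of variables, and dominated convergence
finishes the proof. The rearrangement identity is obtained for continuous
functions, with no hypothesis on derivatives.

Together with the fundamental theorem of calculus and polynomial
approximation, the same sums give Lesch's smooth functional calculus and his
Smooth Operator Substitution Lemma without the theory of nuclear spaces.
\end{abstract}

\maketitle

\section{Introduction}

The computation of heat coefficients on conformally deformed noncommutative
tori \cite{CT}, \cite{CM} leads to integrals in which functions of a positive
invertible element $A$ of a $C^*$-algebra alternate with elements
$b_1,\dots,b_p$ that do not commute with $A$. Such integrals are evaluated by
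the Rearrangement Lemma,
\begin{multline}\label{eq:RL}
 \int_0^\infty f_0(uA)\,b_1\,f_1(uA)\cdots b_p\,f_p(uA)\,du\\
 =A^{-1}F_\gamma\bigl(\Delta^{(1)},\Delta^{(1)}\Delta^{(2)},\dots,
   \Delta^{(1)}\cdots\Delta^{(p)}\bigr)(b_1\cdots b_p).
\end{multline}
Here
\begin{equation}\label{eq:F}
 F(\lambda)=\int_0^\infty f_0(u)f_1(u\lambda_1)\cdots f_p(u\lambda_p)\,du,
\end{equation}
$\Delta^{(j)}$ applies the modular operator $b\mapsto A^{-1}bA$ to $b_j$, and
the subscript $\gamma$ indicates that $F$ is evaluated in a projective tensor
product.

\subsection{Earlier proofs}
Connes and Tretkoff \cite[Lemma 6.2]{CT} and Connes and Moscovici
\cite[Lemma 6.2]{CM} treated particular rational functions by computing their
Fourier transforms in logarithmic variables. Lesch \cite[Cor.~3.5]{Les} proved
\eqref{eq:RL} for all smooth $f_j$ whose product $f(s)=\prod_j f_j(s_j)$
satisfies
\begin{equation}\label{eq:Lesch}
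 \int_0^\infty \sup_{s\in[C_1,C_2]^{p+1}}
   \bigl|u^{|\alpha|}(\partial^\alpha f)(us)\bigr|\,du<\infty
\end{equation}
for all $0<C_1<C_2$ and all multiindices $\alpha$. The view that
\eqref{eq:RL} is an operator form of the substitution
\begin{equation}\label{eq:scalar}
 \int_0^\infty s_0\,f(us)\,du=F(s_1/s_0,\dots,s_p/s_0)
\end{equation}
is his, and we keep it.

To pass from numbers to operators, Lesch first builds a smooth functional
calculus in several variables. He uses the nuclearity of $C^\infty(U)$ and the
identification of its completed tensor powers, and notes that for Schwartz
functions the Fourier transform can be used instead. He then integrates in the
Fr\'echet space $C^\infty(U^{p+1})$, which accounts for the derivatives in
\eqref{eq:Lesch}. Hartmann and Lesch \cite{HL} later avoided nuclearity by
using the holomorphic calculus in several variables. Their approach is
available in Banach algebras, which ours is not, but it is confined to
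holomorphic functions.

\subsection{Finite sums}
Suppose that $A$ has finite spectrum, with spectral projections $E_\lambda$.
Then both sides of \eqref{eq:RL} are linear combinations of the products
$E_{s_0}b_1E_{s_1}\cdots b_pE_{s_p}$, and \eqref{eq:scalar} says that the
coefficients agree. For general $A$ we replace the projections by a continuous
partition of unity on the spectrum and let its mesh tend to zero.

Only the integrand on the left of \eqref{eq:scalar} has to be estimated in this
limit. It is a product of functions of one variable, so its supremum is a
sufficient bound. The function $F$ is never estimated, and no calculus in
several variables has to be built beforehand. Thus the proof of
\eqref{eq:RL}, given in Section~\ref{sec:sums}, uses the continuous functional
calculus of one selfadjoint element and dominated convergence. It applies to
continuous $f_j$ and needs only the case $\alpha=0$ of \eqref{eq:Lesch}.

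Lesch's statement also contains an expression in which the integral
\eqref{eq:F} is taken after inserting the modular operators, and it comes with
a version for functions $f$ that are not products. Section~\ref{sec:smooth}
derives these, as well as his functional calculus, from one further estimate.
No result of \cite{Les} is used in the proofs. Section~\ref{sec:examples}
contains examples.

\subsection{Relation to multiple operator integrals}
Our ingredients are known. Riemann--Stieltjes sums for operator integrals, and
their estimation by partial integration, go back to Daletskii and Krein
\cite{DK} and to Birman and Solomyak; see \cite{BS}. The closest relative of
Lemma~\ref{lem} below is \cite[Lemma 3.5]{PSS}, where sums formed with spectral
projections are evaluated on integrals of product functions. That the
resulting operator integral depends only on the scalar function is
\cite[Lemma 3.1]{Pel} and \cite[Lemma 4.3]{ACDS}. For Hilbert space operators
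one can deduce \eqref{eq:RL} from this fact, once the right side is read as a
multiple operator integral. Such integrals are applied to noncommutative tori
in \cite{NSZ}. Nikitopoulos \cite{Nik} develops a counterpart in
$C^*$-algebras, using the Varopoulos algebra and extension from polynomials.

The use of partitions of unity is borrowed from the standard proof that $C(K)$
has the approximation property \cite[Chap.~4]{Rya}. Our contribution is to
apply this device directly to \eqref{eq:scalar}. It keeps the argument inside
the given algebra, gives convergence in norm, and makes the general theories
just mentioned unnecessary for the Rearrangement Lemma.

\section{Finite sums and the rearrangement identity}\label{sec:sums}

\subsection{Notation}
Let $\cA$ be a unital $C^*$-algebra, let $p\ge1$, and let
$\cB=\cA_\gamma^{\otimes p+1}$ be the projective tensor product of $p+1$ copies
of $\cA$. It is a unital Banach $*$-algebra with
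$\|x_0\otimes\dots\otimes x_p\|=\prod_j\|x_j\|$. Given $b_1,\dots,b_p\in\cA$,
the \emph{contraction} $T\mapsto T(b_1\cdots b_p)$ is the bounded linear map
$\cB\to\cA$ determined by
\[
 (x_0\otimes\dots\otimes x_p)(b_1\cdots b_p)=x_0b_1x_1\cdots b_px_p.
\]
For $0\le j\le p$ we write $x^{(j)}$ for the elementary tensor with $x$ in
position $j$ and $1$ elsewhere. For functions $g_j$ of one variable,
$g_0\otimes\dots\otimes g_p$ denotes the \emph{product function}
$s\mapsto\prod_jg_j(s_j)$. Integrals with values in $\cA$ or $\cB$ are Bochner
integrals.

\subsection{The sums}
Let $A\in\cA$ be selfadjoint and $K=\spec A$. For each $N\ge1$ choose a finite
set $K_N\subset K$ such that the intervals $(\lambda-1/N,\lambda+1/N)$,
$\lambda\in K_N$, cover $K$. Let $\varphi_{N,\lambda}\ge0$ be a continuous
partition of unity on $K$ subordinate to this cover. For any complex function
$h$ defined on $K^{p+1}$ put
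\begin{equation}\label{eq:SN}
 S_N(h)=\sum_{s\in K_N^{p+1}}h(s)\,
 \varphi_{N,s_0}(A)\otimes\dots\otimes\varphi_{N,s_p}(A),
\end{equation}
and write $\Phi(h)=\lim_N S_N(h)$ if this limit exists in $\cB$. Every limit
computed below will be independent of the choices just made.

\begin{lemma}\label{lem}
\textup{1.} Let $h=g_0\otimes\dots\otimes g_p$ with bounded $g_j:K\to\C$. Then
$\|S_N(h)\|\le\sup|h|$. If the $g_j$ are continuous, then
\begin{equation}\label{eq:product}
 \Phi(g_0\otimes\dots\otimes g_p)=g_0(A)\otimes\dots\otimes g_p(A).
\end{equation}

\textup{2.} Let $\Omega\subset\R^d$ be open, and let $h_\omega$,
$\omega\in\Omega$, be functions on $K^{p+1}$ such that
$\omega\mapsto h_\omega(s)$ is integrable for each $s$. Put
$H(s)=\int_\Omega h_\omega(s)\,d\omega$. Suppose that each $\Phi(h_\omega)$
exists and that $\|S_N(h_\omega)\|\le m(\omega)$ for all $N$ and $\omega$,
where $m$ is integrable. Then both sides of
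\[
 \Phi(H)=\int_\Omega\Phi(h_\omega)\,d\omega
\]
exist, and they are equal.
\end{lemma}

\begin{proof}
1. Put $P_Ng=\sum_{\lambda\in K_N}g(\lambda)\varphi_{N,\lambda}\in C(K)$. The
sum \eqref{eq:SN} factors as
\[
 S_N(h)=(P_Ng_0)(A)\otimes\dots\otimes(P_Ng_p)(A).
\]
The number $(P_Ng)(x)$ is a convex combination of values of $g$ at points
within $1/N$ of $x$. Hence $\sup|P_Ng|\le\sup|g|$, and $P_Ng\to g$ uniformly
when $g$ is continuous. Both claims follow.

2. Since the sum \eqref{eq:SN} is finite, $\omega\mapsto S_N(h_\omega)$ is
integrable and $S_N(H)=\int_\Omega S_N(h_\omega)\,d\omega$. Let $N\to\infty$
and apply the dominated convergence theorem for Bochner integrals.
\end{proof}

\subsection{The identity}
Now let $A$ be positive and invertible; equivalently, $A=e^a$ with $a$
selfadjoint. The modular operators are
$\Delta^{(j)}=(A^{(j-1)})^{-1}A^{(j)}$, $1\le j\le p$. We abbreviate
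\[
 D_j=\Delta^{(1)}\cdots\Delta^{(j)}=(A^{(0)})^{-1}A^{(j)},
 \qquad q(s)=(s_1/s_0,\dots,s_p/s_0).
\]
By \eqref{eq:product} we have $D_j=\Phi(q_j)$. For a function $F$ on
$q(K^{p+1})$ we accordingly set
\begin{equation}\label{eq:def}
 F_\gamma(D_1,\dots,D_p)=\Phi(F\circ q).
\end{equation}
For smooth $F$ this agrees with the usual meaning, as we check in
Remark~\ref{rem:Fourier} and again in Section~\ref{ss:tuples}.

\begin{theorem}[Rearrangement Lemma for continuous functions]\label{thm:main}
Let $A\in\cA$ be positive and invertible, and let $f_0,\dots,f_p:\R_{>0}\to\C$
be continuous with
\begin{equation}\label{eq:hyp}
 \int_0^\infty\|f_0(uA)\|\cdots\|f_p(uA)\|\,du<\infty.
\end{equation}
Then the integral \eqref{eq:F} converges absolutely on $q(K^{p+1})$, the
element $F_\gamma(D_1,\dots,D_p)$ exists, and \eqref{eq:RL} holds for all
$b_1,\dots,b_p\in\cA$.
\end{theorem}

\begin{proof}
The continuous product function
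$h_u(s)=s_0f_0(us_0)f_1(us_1)\cdots f_p(us_p)$ is bounded on $K^{p+1}$ by
$m(u)=\|A\|\prod_j\|f_j(uA)\|$, and $m$ is integrable. The substitution
$v=us_0$ gives $\int_0^\infty h_u(s)\,du=F(q(s))$, with absolute convergence.
By the two parts of Lemma~\ref{lem},
\[
 \Phi(F\circ q)=\int_0^\infty
 Af_0(uA)\otimes f_1(uA)\otimes\dots\otimes f_p(uA)\,du.
\]
Contract with $b_1,\dots,b_p$ and multiply on the left by $A^{-1}$.
\end{proof}

The integrand in \eqref{eq:hyp} equals $\sup_{s\in K^{p+1}}|f(us)|$, so
\eqref{eq:hyp} follows from the case $\alpha=0$ of \eqref{eq:Lesch}.

\begin{remark}\label{rem:Fourier}
Let $F$ be smooth on $\R_{>0}^p$. Multiply the function
$x\mapsto F(e^{x_1},e^{x_1+x_2},\dots,e^{x_1+\dots+x_p})$ by a smooth cutoff
equal to $1$ on a sufficiently large ball. Fourier inversion then gives
$c\in L^1(\R^p)$ with
\[
 F(q(s))=\int_{\R^p}c(\xi)\prod_{j=1}^p(s_j/s_{j-1})^{i\xi_j}\,d\xi,
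 \qquad s\in K^{p+1}.
\]
The integrand is a continuous product function of $s$ of modulus $|c(\xi)|$.
Writing $\Delta^{it}(b)=A^{-it}bA^{it}$, we get from Lemma~\ref{lem}
\[
 F_\gamma(D_1,\dots,D_p)(b_1\cdots b_p)
 =\int_{\R^p}c(\xi)\,\Delta^{i\xi_1}(b_1)\cdots\Delta^{i\xi_p}(b_p)\,d\xi.
\]
This is the customary expression through the modular group; compare
\cite[Remark 3.3]{Les}.
\end{remark}

\section{Smooth functions and operator substitution}\label{sec:smooth}

\subsection{The smooth functional calculus}
For open $V\subset\R^d$, give $C^\infty(V)$ the topology of locally uniform
convergence of all derivatives. We use the Weierstrass theorem in the form
that polynomials are dense in $C^\infty(V)$ \cite[Chap.~15]{Tre}.

\begin{prop}\label{prop}
Let $A\in\cA$ be selfadjoint and let $U\subset\R$ be an open set containing
$K=\spec A$. There are a compact set $L\subset U^{p+1}$ and a constant $C$ such
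that, for all $N$ and all $h\in C^\infty(U^{p+1})$,
\begin{equation}\label{eq:bound}
 \|S_N(h)\|\le C\|h\|_L,\qquad
 \|h\|_L:=\max_{|\alpha|\le p+1}\,\sup_L|\partial^\alpha h|.
\end{equation}
The limit $\Phi(h)$ exists for all such $h$, and
$\Phi:C^\infty(U^{p+1})\to\cB$ is a continuous unital $*$-homomorphism. It is
the only continuous linear map that satisfies \eqref{eq:product} for all
$g_j\in C^\infty(U)$.
\end{prop}

\begin{proof}
Choose $\chi\in C_c^\infty(U^{p+1})$ equal to $1$ on $K^{p+1}$ and put
$L=\supp\chi$. For $t\in\R^{p+1}$ let
$\theta_t=1_{[t_0,\infty)}\otimes\dots\otimes1_{[t_p,\infty)}$. By the
fundamental theorem of calculus,
\[
 h(s)=\int_{\R^{p+1}}\partial_0\cdots\partial_p(\chi h)(t)\,\theta_t(s)\,dt,
 \qquad s\in K^{p+1}.
\]
The finite sum $S_N$ commutes with this integral, and $\|S_N(\theta_t)\|\le1$
by part 1 of Lemma~\ref{lem}. Therefore
$\|S_N(h)\|\le\|\partial_0\cdots\partial_p(\chi h)\|_{L^1}$, and the Leibniz
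rule gives \eqref{eq:bound}.

For a polynomial $Q$, formula \eqref{eq:product} gives
$\Phi(Q)=Q(A^{(0)},\dots,A^{(p)})$. Hence
\[
 \limsup_{M,N\to\infty}\|S_M(h)-S_N(h)\|\le2C\|h-Q\|_L,
\]
and the right side can be made arbitrarily small. So $\Phi(h)$ exists and
$\|\Phi(h)\|\le C\|h\|_L$. On polynomials $\Phi$ is a unital $*$-homomorphism
and is determined by \eqref{eq:product}. By continuity and density the same
holds on $C^\infty(U^{p+1})$.
\end{proof}

\begin{remark}
By uniqueness, $\Phi$ is the map $\Phi_\gamma$ of \cite[Theorem 3.2]{Les}. The
other assertions of that theorem can now be read off. By \eqref{eq:SN},
$\Phi(h)$ depends only on the restriction of $h$ to $K^{p+1}$. Its image in the
maximal $C^*$-tensor product is the value $h(A^{(0)},\dots,A^{(p)})$ of the
continuous calculus, since this holds for polynomials. If
$h(s)=\int c(\xi)e^{i\langle\xi,s\rangle}d\xi$ with $c\in L^1(\R^{p+1})$, then
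Lemma~\ref{lem} gives
$\Phi(h)=\int c(\xi)\,e^{i\xi_0A}\otimes\dots\otimes e^{i\xi_pA}\,d\xi$.
Finally, contraction is a bounded bilinear map
$\cB\times\cA_\gamma^{\otimes p}\to\cA$. Its composition with $\Phi$ is
therefore continuous, and is determined by its values on product functions and
elementary tensors.
\end{remark}

\subsection{Functions of the modular operators}\label{ss:tuples}
Let $A$ be positive and invertible, and take $U=\R_{>0}$. Let $\psi$ be a
smooth map from $\R_{>0}^{p+1}$ to an open set $V\subset\R^d$, and put
$T_j=\Phi(\psi_j)$. Then
\[
 g\longmapsto g_\gamma(T_1,\dots,T_d):=\Phi(g\circ\psi)
\]
is a continuous unital homomorphism $C^\infty(V)\to\cB$ taking the coordinate
functions to $T_1,\dots,T_d$. Since polynomials are dense, there is no other.
Thus any smooth functional calculus for this tuple, however constructed,
coincides with this one. The choice $\psi=q$ gives \eqref{eq:def}. The choices
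$\psi(s)=us$ and $\psi(s)=(u,uq(s))$ give the other tuples used below, and
$\psi_j(s)=\log s_j$ shows that one may equally well start from $a=\log A$.

\subsection{Operator substitution}
The next two statements are \cite[Theorem 3.4 and Cor.~3.5]{Les}, except that
we ask for no smoothness on the boundary.

\begin{theorem}[Smooth Operator Substitution Lemma]\label{thm:OSL}
Let $A\in\cA$ be positive and invertible.

\textup{1.} Let $U\supset\spec A$ be open, and let
$h:\R_{>0}\times U^{p+1}\to\C$ be smooth with
\[
 \int_0^\infty\sup_{s\in L}|\partial_s^\alpha h(u,s)|\,du<\infty
\]
for all compact $L\subset U^{p+1}$ and all $\alpha$. Then
$H=\int_0^\infty h(u,\cdot)\,du$ is smooth and
$\Phi(H)=\int_0^\infty\Phi(h(u,\cdot))\,du$.

\textup{2.} Let $f\in C^\infty(\R_{>0}^{p+1})$ satisfy \eqref{eq:Lesch}; it
need not be a product function. Then $H(s)=\int_0^\infty f(us)\,du$ and
$F(\lambda)=H(1,\lambda)$ are smooth, and
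\begin{equation}\label{eq:OSL}
\begin{split}
 \int_0^\infty f_\gamma(uA^{(0)},\dots,uA^{(p)})\,du
 &=H_\gamma(A^{(0)},\dots,A^{(p)})\\
 &=(A^{(0)})^{-1}F_\gamma(D_1,\dots,D_p)\\
 &=(A^{(0)})^{-1}\int_0^\infty f_\gamma(u,uD_1,\dots,uD_p)\,du.
\end{split}
\end{equation}
In both parts the $\cB$-valued integrands are Bochner integrable.
\end{theorem}

\begin{proof}
1. Differentiation under the integral sign shows that $H$ is smooth. By
Proposition~\ref{prop}, part 2 of Lemma~\ref{lem} applies with
$m(u)=C\|h(u,\cdot)\|_L$.

2. Let $\psi(s)=s$ or $\psi(s)=(1,q(s))$. By the chain rule,
$\partial_s^\alpha[f(u\psi(s))]$ is a finite sum of terms
$c_\beta(s)\,u^{|\beta|}(\partial^\beta f)(u\psi(s))$, where the $c_\beta$ are
smooth and independent of $u$. Moreover, $\psi$ maps each compact subset of
$\R_{>0}^{p+1}$ into a cube $[C_1,C_2]^{p+1}$ with $C_1>0$. By
\eqref{eq:Lesch}, part 1 applies to $h(u,s)=f(u\psi(s))$. The two choices of
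$\psi$ give the smoothness assertions and the first and last equalities in
\eqref{eq:OSL}. For the middle one, apply the homomorphism $\Phi$ to the scalar
identity $H(s)=s_0^{-1}F(q(s))$.
\end{proof}

\begin{cor}[Rearrangement Lemma in Lesch's form]\label{cor}
Let $a\in\cA$ be selfadjoint and $A=e^a$. Let
$f_0,\dots,f_p\in C^\infty(\R_{>0})$ be such that
$f=f_0\otimes\dots\otimes f_p$ satisfies \eqref{eq:Lesch}. Then the function
$F$ of \eqref{eq:F} is smooth, and for all $b_1,\dots,b_p\in\cA$
\begin{align*}
 \int_0^\infty f_0(uA)\,b_1&\,f_1(uA)\cdots b_p\,f_p(uA)\,du\\
 &=A^{-1}\Bigl(\int_0^\infty f_\gamma(u,uD_1,\dots,uD_p)\,du\Bigr)
   (b_1\cdots b_p)\\
 &=A^{-1}F_\gamma(D_1,\dots,D_p)(b_1\cdots b_p).
\end{align*}
\end{cor}

\begin{proof}
The outer expressions agree by Theorem~\ref{thm:main}. The smoothness of $F$
and the equality of the last two expressions are in part 2 of
Theorem~\ref{thm:OSL}.
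\end{proof}

\begin{remark}
Let $R=(R_0,\dots,R_p)$ be commuting positive invertible elements of $\cA$ with
joint spectrum $X$. The proof of Lemma~\ref{lem} works with a single tensor
factor and with $X$ and $g(R)$ in place of $K$ and $g(A)$. Its first part then
covers every continuous function on $X$. Applying the lemma to $f(us)$ and
$f(u,uq(s))$ gives \eqref{eq:OSL} in the continuous calculus, with $R_j$ and
$R_0^{-1}R_j$ in place of $A^{(j)}$ and $D_j$, for every continuous $f$ that
satisfies \eqref{eq:Lesch} with $\alpha=0$. This is \cite[Theorem 2.2]{Les}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Powers of the resolvent}
Let $m_0,\dots,m_p$ be positive integers with sum $M$, let $-1<\nu<M-1$, and
put
\[
 f_0(x)=x^\nu(1+x)^{-m_0},\qquad f_j(x)=(1+x)^{-m_j}\quad(1\le j\le p).
\]
The integrand in \eqref{eq:hyp} is $O(u^\nu)$ at $0$ and $O(u^{\nu-M})$ at
infinity, so Theorem~\ref{thm:main} applies. The case $\nu=M-2$, multiplied by
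$A^{-\nu}$, is \cite[Lemma 6.2]{CM}.

\subsection{Functions not covered by the smooth statement}
Take $p=1$. The functions $f_0(x)=f_1(x)=e^{ix}/(1+x)$ are smooth and satisfy
\eqref{eq:hyp}. They violate \eqref{eq:Lesch} for $\alpha=(1,0)$, because
$u|f_0'(u)f_1(u)|\ge u/(1+u)^2$.

The functions $f_0(x)=f_1(x)=(1-x)_+$ also satisfy \eqref{eq:hyp}, and
Theorem~\ref{thm:main} gives
\[
 \int_0^\infty(1-uA)_+\,b\,(1-uA)_+\,du=A^{-1}F_\gamma(\Delta^{(1)})(b),
\]
where $F(\lambda)=\frac12-\frac{\lambda}{6}$ for $\lambda\le1$ and
$F(\lambda)=\frac1{2\lambda}-\frac1{6\lambda^2}$ for $\lambda\ge1$. The third
derivative of $F$ jumps at the point $1$, which always belongs to $q(K^2)$.
Here even the right side lies outside the smooth calculus.

\begin{thebibliography}{ACDS09}

\bibitem[ACDS09]{ACDS}
N.~A. Azamov, A.~L. Carey, P.~G. Dodds, and F.~A. Sukochev,
\emph{Operator integrals, spectral shift, and spectral flow},
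Canad. J. Math. \textbf{61} (2009), 241--263. \texttt{arXiv:math/0703442}.

\bibitem[BiSo03]{BS}
M.~Sh. Birman and M.~Solomyak,
\emph{Double operator integrals in a Hilbert space},
Integral Equations Operator Theory \textbf{47} (2003), 131--168.

\bibitem[CoMo14]{CM}
A.~Connes and H.~Moscovici,
\emph{Modular curvature for noncommutative two-tori},
J. Amer. Math. Soc. \textbf{27} (2014), 639--684. \texttt{arXiv:1110.3500}.

\bibitem[CoTr11]{CT}
A.~Connes and P.~Tretkoff,
\emph{The Gauss--Bonnet theorem for the noncommutative two torus},
Noncommutative geometry, arithmetic, and related topics, Johns Hopkins Univ.
Press, Baltimore, 2011, pp.~141--158. \texttt{arXiv:0910.0188}.

\bibitem[DaKr56]{DK}
Yu.~L. Daletskii and S.~G. Krein,
\emph{Integration and differentiation of functions of Hermitian operators and
applications to the theory of perturbations} (Russian),
Voronezh. Gos. Univ. Trudy Sem. Funkcional. Anal. \textbf{1} (1956), 81--105.

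\bibitem[HaLe24]{HL}
L.~Hartmann and M.~Lesch,
\emph{Divided differences and multivariate holomorphic calculus},
\texttt{arXiv:2411.05484}.

\bibitem[Les17]{Les}
M.~Lesch,
\emph{Divided differences in noncommutative geometry: Rearrangement Lemma,
functional calculus and expansional formula},
J. Noncommut. Geom. \textbf{11} (2017), 193--223. \texttt{arXiv:1405.0863}.

\bibitem[Nik26]{Nik}
E.~A. Nikitopoulos,
\emph{Lexicographic functional calculus and its application to functional
calculus calculus}, \texttt{arXiv:2608.08404}.

\bibitem[NSZ23]{NSZ}
T.~D.~H. van Nuland, F.~Sukochev, and D.~Zanin,
\emph{Local invariants of conformally deformed non-commutative tori II:
multiple operator integrals}, \texttt{arXiv:2303.04686}.

\bibitem[Pel06]{Pel}
V.~V. Peller,
\emph{Multiple operator integrals and higher operator derivatives},
J. Funct. Anal. \textbf{233} (2006), 515--544. \texttt{arXiv:math/0505555}.

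\bibitem[PSS13]{PSS}
D.~Potapov, A.~Skripka, and F.~Sukochev,
\emph{Spectral shift function of higher order},
Invent. Math. \textbf{193} (2013), 501--538.

\bibitem[Rya02]{Rya}
R.~A. Ryan, \emph{Introduction to tensor products of Banach spaces},
Springer, London, 2002.

\bibitem[Tr\`e67]{Tre}
F.~Tr\`eves, \emph{Topological vector spaces, distributions and kernels},
Academic Press, New York, 1967.

\end{thebibliography}

\end{document}
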